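\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wren}{w^{\rm ren}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\title{Bosons with attractive forces always condense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ trapped bosons in dimension $d\ge2$ whose pair potential is only assumed to be a bounded nondecreasing function of the distance. Its strength, range and shape are arbitrary and may depend on $N$. We prove that every low-energy state is completely condensed, uniformly in the potential: a measurement on $m$ particles produces an orbital which is occupied by a fraction $1-Cm^{-\alpha}$ of the others. We also show that the ground state energy and the condensate are described, again uniformly in the potential, by a Hartree functional with an explicitly renormalized interaction. No scaling regime and no stability condition is assumed, so the results apply to dilute gases, to collapsed droplets, and across the transition between them. Condensation can fail if the potential is merely nonpositive.
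\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A derivation of Bose--Einstein condensation (BEC) normally begins with the choice of a regime in which the interaction is weak or the gas is dilute. For repulsive forces some such choice is unavoidable, since strong repulsion can freeze the particles. For attractive forces one usually imposes a second restriction, which prevents the gas from collapsing. The purpose of this paper is to show that, for attractive forces, neither restriction is needed.

Let $d\ge2$ and $\gH=L^2(\R^d)$. On $\gH^N=\bigotimes_{\rm sym}^N\gH$ we consider
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N h_j+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i-x_j),\qquad h=(i\nabla+A)^2+V .
\end{equation}
The trap $V$ and the vector potential $A$ are fixed and satisfy, for some $s>0$,
\begin{equation}\label{eq:V}
V\in L^1_{\rm loc}(\R^d),\qquad A\in L^2_{\rm loc}(\R^d,\R^d),\qquad V\ge 1+C^{-1}\big(|A|^2+|x|^s\big).
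\end{equation}
We call the pair potential \emph{attractive} if
\begin{equation}\label{eq:w}
\boxed{w\text{ is a bounded nondecreasing function of }|x|,}
\end{equation}
that is, if the force never pushes two particles apart. No estimate below depends on $\|w\|_{L^\infty}$, and $w$ may vary with $N$ in any way. The factor $1/(N-1)$ in \eqref{eq:HN} is therefore only a normalization.

When $w$ does not depend on $N$, the ground state is governed by the Hartree functional \cite{LNR14}
\[
\cE_{\rm H}(u)=h[u]+I_w(u),\qquad h[u]=\langle u,hu\rangle,\qquad I_w(u)=\frac12\iint w(x-y)|u(x)|^2|u(y)|^2\,dx\,dy .
\]
Much effort has gone into the 2D focusing gas, where $w=N^{2\beta}w_0(N^\beta\cdot)$ and the fixed profile $w_0$ obeys a stability condition such as $\int(w_0)_-<a^*$. Here $a^*$ is the best constant in $\|\nabla u\|_2^2\|u\|_2^2\ge\frac{a^*}2\|u\|_4^4$. Lewin, Nam and Rougerie proved stability of the second kind, BEC, and convergence to the nonlinear Schr\"odinger (NLS) functional, first for small $\beta$ \cite{LNR16} and then for $\beta<(s+1)/(s+2)$ \cite{LNR17}. Nam and Rougerie \cite{NR} reached $\beta<1$. Junge and Visconti \cite{JV} treated all $\beta$, as well as ranges $\exp(-N^{\gamma})$ with $\gamma<1$. For point interactions in the plane, where the gas forms an exponentially small droplet, Frank and Seiringer \cite{FS} recently proved the growth rate of the binding energy predicted by Hammer and Son \cite{HS}.

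Each of these results concerns one family of potentials. Two questions lie behind all of them. Do attractive bosons condense? And does a one-body functional decide the energy and the stability of the many-body system, as asked in \cite{LNR17} for the 2D gas? We answer both for the whole class \eqref{eq:w}, with errors that are uniform over the class. The works \cite{LNR16,LNR17,NR,JV} also allow profiles which are not monotone, and our results do not contain that case. Some hypothesis of this kind is necessary for a uniform statement, see Proposition~\ref{prop:counter}.

\section{Main results}

Constants $C$ may depend on $d$, $V$ and $A$, and on the number $E$ in Theorem~\ref{thm:bec}. \emph{They never depend on $N$ or $w$.} We write $B_r$ for the ball of radius $r$ centered at the origin.

\subsection{Statements}

Let $e_N=N^{-1}\inf\sigma(H_N)$. For a normalized $\Psi\in\gH^N$, let $\gamma^{(k)}_\Psi=\Tr_{k+1\to N}\proj{\Psi}$.

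The largest eigenvalue of $\gamma^{(1)}_\Psi$ is not the right measure of condensation here. A small droplet has a center of mass which is spread over many times its own size, and this alone makes all eigenvalues of $\gamma^{(1)}_\Psi$ small. This effect of the center of mass is well known \cite{WGS,PP}. It is also known in examples that detecting a few particles selects a single condensate \cite{CD,KSU}. For $0\le m<N$ we therefore define the \emph{condensate fraction after measuring $m$ particles} by
\begin{equation}\label{eq:nm}
\gn_m(\Psi)=\sup\ \sum_a\Tr\Big[\big(\mathsf M_a\otimes\proj{u_a}\big)\,\gamma_\Psi^{(m+1)}\Big].
\end{equation}
The supremum is over countable families of operators $\mathsf M_a\ge0$ on $\gH^{\otimes m}$ with $\sum_a\mathsf M_a\le1$, and of unit vectors $u_a\in\gH$. The sum is the expected fraction of the remaining $N-m$ particles which occupy the orbital $u_a$ designated by the outcome $a$. In particular $\gn_0(\Psi)=\|\gamma_\Psi^{(1)}\|$.

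\begin{theorem}[\textbf{Condensation for all attractive potentials}]\label{thm:bec}\mbox{}\\
Assume \eqref{eq:V} and let $E\ge0$. There exist $\alpha=\alpha(d,s)>0$ and $C$ such that, for every $N$, every attractive $w$, and every normalized $\Psi\in\gH^N$ with $\langle\Psi,H_N\Psi\rangle\le N(e_N+E)$,
\begin{equation}\label{eq:bec}
\boxed{\gn_m(\Psi)\ge1-Cm^{-\alpha}\qquad\text{for all }1\le m<N.}
\end{equation}
\end{theorem}

The measurement we use depends neither on $N$, nor on $w$, nor on $\Psi$. Two particles fix an origin and a unit of length. In that frame almost all other particles lie in a fixed bounded region of phase space, see \eqref{eq:compact}, and the remaining $m-2$ measured particles serve to estimate the orbital.

Since energy is conserved, \eqref{eq:bec} holds at all times along the many-body dynamics. Since $\gn_m$ is continuous in $\Psi$, it passes to limits of ground states along any sequence of attractive potentials, however singular the limiting interaction. It also covers untrapped droplets. Indeed, take an internal ground state with finite variance, dilate it until it is small, and give its center of mass a wave function of width one. The result satisfies the hypothesis for $V=1+|x|^2$, $A=0$ and the dilated potential, with $E$ depending only on $d$.

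\medskip

To identify the condensate we need a renormalized potential. Let $\Lambda$ be the lowest Dirichlet eigenvalue of a ball of diameter one. The pairs $(R,c)$ with $0<R\le1$ and $w(R-)\le c\le w(R+)$ form a continuous monotone curve, namely the graph of $w$ with its jumps filled in. For such a pair, let $f$ be the regular radial solution of the zero-energy scattering equation
\begin{equation}\label{eq:scat}
-2\Delta f+\frac{w-c}{N-1}\,f=0\quad\text{in }B_R,\qquad f(0)=1 .
\end{equation}
Call the pair \emph{admissible} if
\begin{equation}\label{eq:adm}
f(r)>0\quad\text{and}\quad-(N-1)\,\frac{rf'(r)}{f(r)}\le\Lambda\qquad\text{for }0<r\le R .
\end{equation}
Pairs with small $R$ are admissible, and admissibility is a closed condition. Let $(r_*,c_*)$ be the last admissible pair on the curve, and let $f$ denote the corresponding solution from now on. We set
\begin{equation}\label{eq:ren}
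\wren=w-2(N-1)\,|\nabla\log f|^2\,\1_{B_{r_*}},\qquad \cE(u)=h[u]+I_{\wren}(u),
\end{equation}
and
\[
e^{\rm ren}(\eps)=\inf_{\|u\|=1}\big\{\cE(u)+\eps\,h[u]\big\}.
\]
For the next theorem we also assume that $V$ and $A$ are locally Lipschitz, with
\begin{equation}\label{eq:reg}
|\nabla V|+|\nabla A|^2\le CV .
\end{equation}
This includes harmonic traps rotating below the critical speed.

\begin{theorem}[\textbf{Uniform validity of renormalized Hartree theory}]\label{thm:energy}\mbox{}\\
Assume \eqref{eq:V} and \eqref{eq:reg}. There exist $\alpha=\alpha(d,s)>0$ and $N_0$ such that, for every $N\ge N_0$ and every attractive $w$,
\begin{equation}\label{eq:energy}
\boxed{e^{\rm ren}(-N^{-\alpha})\le e_N\le e^{\rm ren}(N^{-\alpha}).}
\end{equation}
Moreover, for every ground state $\Psi$ of $H_N$ there is a probability measure $\mu$, carried by the approximate minimizers
\begin{equation}\label{eq:approx}
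\big\{u:\ \|u\|=1,\ \ \cE(u)\le e_N+N^{-\alpha}h[u]\big\},
\end{equation}
such that for all $k\le N$
\begin{equation}\label{eq:states}
\boxed{\Tr\Big|\gamma_\Psi^{(k)}-\int\proj{u^{\otimes k}}\,d\mu(u)\Big|\le C_kN^{-\alpha}.}
\end{equation}
\end{theorem}

The error in \eqref{eq:energy} is a relative change of the one-body energy. This is the natural form, because the size of the gas is not known in advance and can be arbitrarily small.

The last statement shows that what matters is the sign of the force and not the sign of the potential.

\begin{proposition}[\textbf{Nonpositive potentials need not condense}]\label{prop:counter}\mbox{}\\
Assume \eqref{eq:V}. For infinitely many $N$ there is a bounded, radial, compactly supported $w\le0$ such that every ground state of $H_N$ satisfies
\[
\gn_m(\Psi)\le C\sqrt{\frac{m+1}{N-m}}\qquad\text{for all }0\le m<N .
\]
\end{proposition}

\subsection{Hartree theory and the running coupling}

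The renormalization is often negligible. We check at the end of Section~\ref{sec:upper} that, for $\|u\|=1$,
\begin{equation}\label{eq:hartree}
0\le\cE_{\rm H}(u)-\cE(u)\le\frac CN\,h[u]\times\begin{cases}1,&d\ge3,\\ \log(2+\|w\|_{L^\infty}),&d=2.\end{cases}
\end{equation}
Thus for $d\ge3$ Theorem~\ref{thm:energy} holds with the ordinary Hartree functional, for all attractive potentials. For $d=2$ the same is true, with $o(1)$ in place of $N^{-\alpha}$, whenever $\log(2+\|w\|_{L^\infty})=o(N)$. In these cases a bound $\cE_{\rm H}\ge\eps h-C$ with fixed $\eps>0$ implies $H_N\ge-CN$ for large $N$. For monotone profiles this contains the stability theorems of \cite{LNR17,NR,JV}.

In the plane the renormalization cannot be dropped in general. Suppose that $w$ vanishes outside $B_\rho$, where $N^{-1}\log\rho\to-\infty$. Suppose also that the solution of \eqref{eq:scat} with $c=0$ is positive on $B_\rho$ and proportional to $\log(1/|x|)$ outside. Then $r_*=e^{-(N-1)/\Lambda}$ and
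\[
\int_{B_r}\wren=-\frac{4\pi(N-1)}{\log(1/r)},\qquad\rho\le r\le r_* .
\]
This is the running coupling of \cite{HS}. It equals $-a$ at $r_a=e^{-4\pi(N-1)/a}$. For $a<a^*$ and large $N$, the definition of $a^*$ gives $e^{\rm ren}(-N^{-\alpha})\ge-Cr_a^{-2}$. For $a$ slightly above $a^*$, a trial function whose size is a large multiple of $r_a$ gives $e^{\rm ren}(N^{-\alpha})\le-C_a^{-1}r_a^{-2}$. Hence \eqref{eq:energy} yields $N^{-1}\log|e_N|\to8\pi/a^*$, the rate obtained in \cite{FS} for the contact Hamiltonian.

\subsection{Strategy of proof}\label{sec:strategy}

We localize the state according to a length $\ell$ which is read off from the configuration itself. At that length only a small fraction of the particles can be close together. This allows us to remove the short-range correlations without any stability assumption. A de Finetti theorem in large boxes then shows that all particles form a single droplet.

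From now on $N$ is larger than a constant. Subtracting $c_*$ from $w$ shifts $e_N$ and $\cE$ by the same amount, so we assume $c_*=0$. Then $w\le0$ for $|x|<r_*$ and $w\ge0$ for $|x|>r_*$. On $B_{r_*}$ write
\[
b(x)=(N-1)\nabla\log f(x)=-q(|x|)\,x .
\]
Equation \eqref{eq:scat} says that $\wren=2\dv b$ on $B_{r_*}$, that is,
\begin{equation}\label{eq:riccati}
rq'+dq=\frac{|w|}2+\frac{r^2q^2}{N-1}.
\end{equation}
Since $|w|$ is nonincreasing there, integration gives $|w|\le2dq$. Inserting this in \eqref{eq:riccati} gives $q'\le rq^2/(N-1)$. With \eqref{eq:adm} we obtain
\begin{equation}\label{eq:q}
\frac{|w(r)|}{2d}\le q(r)\le\frac{\Lambda}{r^2},\qquad q(r)\ge q(\delta)-\frac C{Nr^2}\qquad(0<r<\delta\le r_*).
\end{equation}
For $0<\delta\le r_*$ we define a Lipschitz vector field and a softened potential by
\[
b_\delta=-\big(q(|x|)-q(\delta)\big)\,x\,\1_{B_\delta},\qquad w_\delta=-2dq(\delta)\1_{B_\delta}+w\1_{B_\delta^c}.
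\]
The potential $w_\delta$ is again attractive, and
\begin{gather}
w=w_\delta+2\dv b_\delta+\frac2{N-1}|b|^2\1_{B_\delta},\qquad\wren\le w_\delta+2\dv b_\delta,\label{eq:soft}\\
|b_\delta|\le\frac\Lambda{|x|}\1_{B_\delta},\qquad w_\delta\ge-\frac{2d\Lambda}{\max(\delta,|x|)^2}.\label{eq:softbounds}
\end{gather}
Let $T(u)=\int|\nabla|u||^2$. By the diamagnetic inequality, $T(u)\le h[u]$.

\begin{lemma}[\textbf{Upper bounds on the ground state energy}]\label{lem:upper}\mbox{}\\
For all normalized $u$ and all $0<\delta\le r_*$,
\begin{align}
e_N&\le\cE(u)+CN^{-1/2}h[u],\label{eq:up1}\\
e_N&\le C-r_*^{-2},\label{eq:up2}\\
\min(e_N,0)&\le(1+CN^{-1/2})\,T(u)+I_{w_\delta}(u)+C\delta^{-1}.\label{eq:up3}
\end{align}
\end{lemma}

The rest of the proof depends on a parameter $\kappa>0$, smaller than a constant. We put
\begin{equation}\label{eq:param}
K=\kappa^{-12-18/s},\quad M=K^{9d+18},\quad L=M^4,\qquad\text{and assume}\quad N\ge L^{2d+4}=:\kappa^{-p}.
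\end{equation}
Here $p$ depends only on $d$ and $s$. With $\varphi(x)=\min(1,|x|^{-2})$, define for $X=(x_1,\dots,x_N)$
\begin{equation}\label{eq:ell}
S_r(X)=\binom N2^{-1}\sum_{i<j}\varphi\Big(\frac{x_i-x_j}r\Big),\qquad
\ell(X)=\sup\big\{0<r\le\kappa r_*:\ S_r(X)\le\kappa^2\big\},
\end{equation}
where $\sup\emptyset=0$. Almost everywhere $\ell(X)>0$ and $S_{\ell(X)}(X)\le\kappa^2$, with equality if $\ell(X)<\kappa r_*$. Let $\xi(t)=\cos(\pi t/2)\1(|t|\le1)$ and
\[
\ell_j=\kappa r_*e^{-j\kappa},\qquad\xi_j(X)=\xi\Big(\frac1\kappa\log\frac{\ell_j}{\ell(X)}\Big),\qquad j=0,1,2,\dots
\]
Then $\sum_j\xi_j^2=1$ almost everywhere. Given $\Psi$, we put $p_j=\|\xi_j\Psi\|^2$ and, when $p_j>0$,
\[
\Psi_j=p_j^{-1/2}\xi_j\Psi,\qquad\eta_j=\ell_j^2\big(N^{-1}\langle\Psi_j,H_N\Psi_j\rangle-e_N\big)\ge0 .
\]
Thus $\eta_j$ is the excitation energy per particle of the $j$-th piece, in its own units. A localization in a different scale variable, the logarithm of the kinetic energy, is used in \cite{FS}.

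\begin{lemma}[\textbf{Localization in scale}]\label{lem:scale}\mbox{}\\
If $\langle\Psi,H_N\Psi\rangle\le N(e_N+E)$, then for all $t>0$
\[
\sum_{j:\,\ell_j\le t}p_j\eta_j\le4Et^2+\frac C{\kappa^2N}.
\]
\end{lemma}

\begin{proof}
If all mutual distances in $X$ and $Y$ differ by at most $\sigma$, then $S_{r+\sigma}(Y)\ge S_r(X)$ for all $r$. Hence $|\ell(X)-\ell(Y)|\le\sigma$, and $|\nabla\ell|\le\sqrt2$. For any finite set of indices with $\ell_j\le t$, the functions $g_j=\ell_j\xi_j/(2t)$ therefore satisfy $\sum g_j^2\le1/4$ and $\sum|\nabla g_j|^2\le C(\kappa t)^{-2}$. Complete them to a partition of unity with $(1-\sum g_j^2)^{1/2}$ and apply the IMS formula to $H_N-Ne_N\ge0$.
\end{proof}

\noindent\textbf{Local units.} When we study a single piece, we write $\ell=\ell_j$, $\eta=\eta_j$ and
\[
\Phi(X)=\ell^{dN/2}\Psi_j(\ell X),\qquad e=\ell^2e_N .
\]
We rescale all other objects without changing their names. Thus $V$, $w$, $\wren$ become $\ell^2V(\ell\cdot)$ and so on, $A$ and $b$ become $\ell A(\ell\cdot)$ and $\ell b(\ell\cdot)$, and $w_\ell,b_\ell$ become $w_1,b_1$. We denote by $\langle\cdot\rangle$ and $\bP$ the expectation and probability with respect to $|\Phi|^2$. By \eqref{eq:V}, \eqref{eq:softbounds} and \eqref{eq:up2},
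\begin{gather}
h\ge C^{-1}(-\Delta),\qquad V\ge\ell^2+C^{-1}\ell^{2+s}|x|^s,\qquad w_1\ge-C\varphi,\label{eq:loc1}\\
e\le C\ell^2\le C\kappa^2,\qquad\text{and}\quad e\le C\ell^2-\kappa^2\ \text{ if }j=0.\label{eq:loc2}
\end{gather}
Since $S_r\le S_{\lambda r}\le\lambda^2S_r$ for $\lambda\ge1$, wherever $\Phi\ne0$ we have
\begin{equation}\label{eq:loc3}
S_1(X)\le(1+3\kappa)\kappa^2,\qquad\text{and}\quad S_1(X)\ge(1-3\kappa)\kappa^2\ \text{ if }j\ge1 .
\end{equation}

The next lemma replaces $w$ by the soft potential $w_1$ and keeps the kinetic energy of a function close to $\Phi$. It plays the role that Dyson's lemma \cite{Dyson}, in the form of \cite{LS}, has for repulsive potentials.

\begin{lemma}[\textbf{Dyson lemma for attractive potentials}]\label{lem:dyson}\mbox{}\\
Let $\eta\le1$ and $\tau=\kappa^2+\eta$. There is a function $\Phi'\in L^2(\R^{dN})$ with $|\Phi'|\le|\Phi|$ and $\|\Phi-\Phi'\|\le CN^{-1/4}$ such that
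\begin{align}
\langle\Phi',h_1\Phi'\rangle+\langle V(x_1)\rangle&\le C\tau,\label{eq:dy1}\\
\langle\Phi',h_1\Phi'\rangle+\tfrac12\langle w_1(x_1-x_2)\rangle&\le e+\eta+C\kappa^{1/2}\tau.\label{eq:dy2}
\end{align}
\end{lemma}

The trap gives no compactness when $\ell$ is very small. We shall therefore use a de Finetti theorem in infinitely many boxes, and we need a version whose errors can be summed. It is derived in Appendix~\ref{app:definetti} from \cite{CKMR} and Fock space localization \cite{Lewin}, following \cite{LNR16}.

\begin{lemma}[\textbf{Localized quantum de Finetti}]\label{lem:definetti}\mbox{}\\
Let $\Phi\in\gH^N$ be normalized, let $\Gamma$ be a contraction on $\gH$ of rank $D$, and put $\gamma_\Gamma^{(k)}=\Gamma^{\otimes k}\gamma^{(k)}_\Phi(\Gamma^*)^{\otimes k}$ and $\vartheta=\Tr\gamma^{(1)}_\Gamma$. There is a finite positive measure $\nu$ on $\{u\in\Ran\Gamma:0<\|u\|\le1\}$ with $\int\|u\|^2d\nu\le\vartheta$ and
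\begin{align*}
\int\langle u,Bu\rangle\,d\nu(u)&\le\Tr\big(B\gamma_\Gamma^{(1)}\big)+4DN^{-1/2}\vartheta\,\|B\|&&\text{for all bounded }B\ge0,\\
\Tr\Big|\gamma^{(k)}_\Gamma-\int\proj{u^{\otimes k}}\,d\nu(u)\Big|&\le C_kDN^{-1/2}\vartheta&&\text{for }2\le k\le N.
\end{align*}
\end{lemma}

The main step is the following. We use the notation
\[
W=\min(w_1,M),\qquad\cF(u)=h[u]+I_W(u),\qquad S(u)=2I_\varphi(u).
\]

\begin{lemma}[\textbf{A single droplet}]\label{lem:droplet}\mbox{}\\
{\rm(i)} If $\eta\le\kappa^3$, or if $\eta\le1$ and $\ell>\kappa^3$, then
\begin{equation}\label{eq:tight}
\bP\big(|x_1-x_2|>\sqrt d\,K\big)\le C\kappa^{1/3}.
\end{equation}
{\rm(ii)} If $\eta\le\kappa^3$, there is a positive measure $\mu_\Phi$ on normalized functions, each supported in a cube of side $K$, which has total mass in $[1-C\kappa^{1/3},1]$ and satisfies
\begin{gather}
\int h[u]\,d\mu_\Phi\le C\kappa^2,\qquad\int\cF(u)\,d\mu_\Phi\le e+C\kappa^{5/2},\label{eq:dr1}\\
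\Tr\Big|\gamma_\Phi^{(k)}-\int\proj{u^{\otimes k}}\,d\mu_\Phi\Big|\le C_k\kappa^{1/6},\label{eq:dr2}\\
\mu_\Phi\big(S(u)<\kappa^2/2\big)\le C\kappa^{1/3}\qquad\text{if }j\ge1.\label{eq:dr3}
\end{gather}
\end{lemma}

In all estimates containing $C_k$ we may assume that $N$ is large and $\kappa$ is small in terms of $k$, since they are trivial otherwise.

\medskip

\noindent\textbf{Organization of the paper.} Sections~\ref{sec:upper}, \ref{sec:dyson} and \ref{sec:droplet} contain the proofs of Lemmas~\ref{lem:upper}, \ref{lem:dyson} and \ref{lem:droplet}. The two theorems are deduced in Section~\ref{sec:final}. Lemma~\ref{lem:definetti} and Proposition~\ref{prop:counter} are proved in the appendices.

\section{Correlated trial states: Proof of Lemma~\ref{lem:upper}}\label{sec:upper}

Write $\rho=|u|^2$. For $\|u\|\le1$ the Hardy and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{eq:hardy}
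\big\||x|^{-t}*\rho\big\|_{L^\infty}\le C_tT(u)^{t/2}\quad(0<t<2),\qquad I_{\1_{B_r}}(u)\le Cr^2T(u).
\end{equation}
We have $I_{\dv\beta}(u)=-\frac12\int\nabla\rho\cdot(\beta*\rho)$ and $\|\nabla\rho\|_{L^1}\le2T(u)^{1/2}$. The cases $t=1$ and $t=3/2$ therefore imply
\begin{equation}\label{eq:div}
|I_{\dv\beta}(u)|\le C\min\big\{T(u),\,\delta^{1/2}T(u)^{5/4}\big\}\qquad\text{if }|\beta|\le\Lambda|x|^{-1}\1_{B_\delta}.
\end{equation}
Since $\wren-w_+=2\dv b_{r_*}-2dq(r_*)\1_{B_{r_*}}$, it follows that
\begin{equation}\label{eq:neg}
0\le I_{w_+}(u)-I_{\wren}(u)\le CT(u).
\end{equation}

\medskip

\noindent\textbf{The trial state.} Let $\|u\|=1$ and $h[u]<\infty$. Put
\[
\sigma=\min\big(r_*,N^{-10}h[u]^{-1/2}\big),\qquad\omega=\Big(\frac f{f(\sigma)}-1\Big)\1_{B_\sigma},\qquad F=1+\sum_{i<j}\omega(x_i-x_j).
\]
We test $H_N$ with $Fu^{\otimes N}$. By \eqref{eq:q} we have $\omega\ge0$ and $\omega^2\le\sigma/|x|$, so that $\|\omega^2*\rho\|_{L^\infty}\le CN^{-10}$. Consider the mean of $F^2$ under $\rho^{\otimes N}$. By Minkowski's inequality it lies in $[1,1+CN^{-3}]$. The same is true conditionally on $x_1$, and conditionally on $(x_1,x_2)$ when $|x_1-x_2|>\sigma$.

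Let $\mathfrak s\le0$ be $-2\sigma q(\sigma)$ times the surface measure of $\partial B_\sigma$. Then
\[
-2(N-1)\Delta\omega=\mathfrak s-w(1+\omega)\1_{B_\sigma}.
\]
Because $w\le0$ on $B_\sigma$ and $F\ge1+\omega(x_i-x_j)$ for each pair, we get
\[
\Big(-\Delta+\frac1{N-1}\sum_{i<j}w(x_i-x_j)\Big)F\le\frac1{N-1}\sum_{i<j}\Big(\mathfrak s(x_i-x_j)+F\,(w\1_{B_\sigma^c})(x_i-x_j)\Big).
\]
With $\nabla_A=\nabla-iA$ in all variables and $\Theta=u^{\otimes N}$, we also have
\[
|\nabla_A(F\Theta)|^2=F^2|\nabla_A\Theta|^2+\nabla F\cdot\nabla(F|\Theta|^2).
\]
We integrate by parts, which is legitimate as $F|\Theta|^2\in W^{1,1}$, and use $F\ge1$ in the negative terms. Setting $\widetilde w=\mathfrak s+w\1_{B_\sigma^c}$, we find
\[
N^{-1}\langle F\Theta,H_NF\Theta\rangle\le h[u]+I_{\widetilde w}(u)+CN^{-3}\big(h[u]+I_{w_+}(u)\big).
\]
Now
\[
\widetilde w-\wren=-2\dv(b\1_{B_\sigma})+\frac2{N-1}|b|^2\,\1(\sigma<|x|<r_*).
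\]
The first term is estimated by \eqref{eq:div}. The second is present only if $\sigma=N^{-10}h[u]^{-1/2}$, and is then at most $CN^{-1}\sigma^{-1/20}|x|^{-2+1/20}$. Hence $|I_{\widetilde w}(u)-I_{\wren}(u)|\le CN^{-1/2}h[u]$. Dividing by $\|F\Theta\|^2$ and using \eqref{eq:neg}, we conclude that
\begin{equation}\label{eq:up0}
e_N\le\cE(u)+CN^{-1/2}\big(h[u]+I_{w_+}(u)\big).
\end{equation}

\medskip

\noindent\textbf{Symmetric decreasing orbitals.} Let $v\ge0$ be normalized, symmetric decreasing and supported in $\overline{B_1}$. Then $R=v^2*v^2$ is symmetric decreasing as well. By the last inequality in \eqref{eq:q},
\[
I_{2\dv b_\delta}(v)=\int_{B_\delta}\big(q(|x|)-q(\delta)\big)\,x\cdot\nabla R\le\frac CN\int\frac{|\nabla R|}{|x|}\le\frac CN\,T(v).
\]
Averaging over $y\in B_1$ shows that some translate $v_y=v(\cdot-y)$ has $h[v_y]\le T(v)+C$. Together with \eqref{eq:soft} this gives
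\begin{equation}\label{eq:upv}
\cE(v_y)+CN^{-1/2}h[v_y]\le(1+CN^{-1/2})\,T(v)+I_{w_\delta}(v)+C.
\end{equation}

If $r_*<1$, then $q(\delta)=\Lambda\delta^{-2}$ for some $\delta\in(0,r_*]$, because otherwise the pairs just after $(r_*,c_*)$ would be admissible. If $r_*=1$, take $\delta=1$. Let $v$ be the Dirichlet ground state of $B_{\delta/2}$. Then
\[
T(v)=\Lambda\delta^{-2},\qquad I_{w_\delta}(v)=-dq(\delta),\qquad I_{w_+}(v)=0 .
\]
As $d\ge2$ and $\Lambda>2$, \eqref{eq:up0} and \eqref{eq:upv} prove \eqref{eq:up2}.

In proving \eqref{eq:up1} we may now assume $\cE(u)\le e_N\le C$. Then \eqref{eq:neg} and $h\ge1$ give $I_{w_+}(u)\le Ch[u]$, so \eqref{eq:up1} follows from \eqref{eq:up0}.

For \eqref{eq:up3}, the Riesz and P\'olya--Szeg\H o inequalities \cite{LL} allow us to assume that $u$ is symmetric decreasing, since $w_\delta$ is attractive. Let $v=(u-|B_1|^{-1/2})_+$. It is supported in $\overline{B_1}$ and $T(v)\le T(u)$. The function $u^2-v^2\ge0$ is bounded by a constant in $L^1\cap L^2$, hence in $L^{d/(d-1)}$. Moreover $\|(w_\delta)_-\|_{L^d}\le C/\delta$ by \eqref{eq:softbounds}. Thus
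\[
I_{w_\delta}(v)\le I_{w_\delta}(u)+C/\delta .
\]
If $v=0$ this already gives \eqref{eq:up3}. Otherwise apply \eqref{eq:up1} and \eqref{eq:upv} to $v/\|v\|$, multiply by $\|v\|^4\le1$, and use $\min(e_N,0)\le\|v\|^4e_N$.\qed

\begin{proof}[Proof of \eqref{eq:hartree}]
We have $w-\wren=\frac2{N-1}|b|^2\1_{B_{r_*}}$ and $|b|\le\Lambda/|x|$. For $d\ge3$ we use Hardy's inequality. For $d=2$, \eqref{eq:riccati} gives $(rq)'\le|w|/2$, so also $|b|\le\|w\|_{L^\infty}|x|$. Therefore $\int_{B_{r_*}}|b|^2\le C\log(2+\|w\|_{L^\infty})$, and we conclude with $\int\rho^2\le CT(u)$.
\end{proof}

\section{Removing the correlations: Proof of Lemma~\ref{lem:dyson}}\label{sec:dyson}

We work in local units and write $x_{ik}=x_i-x_k$, $r_{ik}=|x_{ik}|$. By \eqref{eq:loc3}, wherever $\Phi\ne0$,
\begin{equation}\label{eq:few}
\text{every ball of radius $4$ contains at most $C\kappa N$ particles.}
\end{equation}
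Let $\zeta(r)=\min(1,(2-r)_+)$ and define
\[
G=\frac1{N-1}\sum_{i\ge2}b_1(x_{1i}),\qquad\cD=\big\|(\nabla_1-iA(x_1)-G)\Phi\big\|^2,\qquad U=\Big\langle\frac{\zeta(r_{12})\zeta(r_{13})}{r_{12}\,r_{13}}\Big\rangle .
\]
The quantity $U$ is finite, because $|x|^{-1}\le C\sqrt{-\Delta}$ and $\Phi\in H^1$.

\medskip

\noindent\textbf{Completing the square.} We have $\cD=\|(\nabla_1-iA)\Phi\|^2+\langle\dv_1G+|G|^2\rangle$. By \eqref{eq:soft} and symmetry,
\begin{multline*}
e+\eta=\cD+\langle V(x_1)\rangle+\tfrac12\langle w_1(x_{12})\rangle\\
+\frac1{N-1}\big\langle(|b|^2\1_{B_1}-|b_1|^2)(x_{12})\big\rangle-\frac{N-2}{N-1}\big\langle b_1(x_{12})\cdot b_1(x_{13})\big\rangle .
\end{multline*}
On $B_1$ we have $|b|^2-|b_1|^2=|x|^2\big(2q(|x|)q(1)-q(1)^2\big)\ge-\Lambda^2$. Hence
\begin{equation}\label{eq:square}
\cD+\langle V(x_1)\rangle+\tfrac12\langle w_1(x_{12})\rangle\le e+\eta+CU+CN^{-1}.
\end{equation}

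\medskip

\noindent\textbf{The three-body term.} We must control $U$ by $\cD$, since we have no bound on the true kinetic energy. We adapt the vector field method for many-particle Hardy inequalities \cite{HHLT}. For a real vector field $Y(X)\in\R^d$, integration by parts in $x_1$ gives
\begin{equation}\label{eq:field}
\langle\dv_1Y\rangle\le2\sqrt{\cD\,\langle|Y|^2\rangle}+2\langle|Y|\,|G|\rangle .
\end{equation}
For the two fields used below, $|Y|^2$ and $|\dv_1Y|$ are form bounded on $H^1$, so the integration by parts is justified by density.

For distinct $i,k\ge2$ let
\[
Y_{ik}=\frac{x_{1i}}{r_{1i}}\,\frac{\zeta(r_{1i})\zeta(r_{ik})}{r_{1i}+r_{ik}},
\]
and let $Y$ be the average of these fields. With $r=r_{12}$ and $t=r_{23}$, the assumption $d\ge2$ gives
\[
\dv_1Y_{23}\ge\zeta(r)\zeta(t)\frac t{r(r+t)^2}-\1(r\le2,\ t\le2).
\]
Exchanging $x_1$ and $x_3$ exchanges $r$ and $t$, and $\frac{r^2+t^2}{2rt(r+t)^2}\ge\frac1{4rt}$. By \eqref{eq:few} and \eqref{eq:loc3}, $\bP(r\le2,\,t\le2)\le C\kappa\,\bP(r\le2)\le C\kappa^3$. Therefore
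\[
\langle\dv_1Y\rangle\ge U/4-C\kappa^3 .
\]
By \eqref{eq:few}, at most $C\kappa^2N^2$ of the fields $Y_{ik}$ are nonzero at a given configuration. The Cauchy--Schwarz inequality gives
\[
\langle|Y|^2\rangle\le C\kappa^2\langle|Y_{23}|^2\rangle\le C\kappa^2U .
\]
Finally,
\[
\langle|Y|\,|G|\rangle\le\frac\Lambda{N-1}\sum_{i\ge2}\Big\langle|Y_{23}|\,\frac{\1(r_{1i}\le1)}{r_{1i}}\Big\rangle\le C\kappa U .
\]
Indeed, the terms $i=2,3$ in the sum are at most $U$. For $i\ge4$ we use $|Y_{23}|\le\1(r_{23}\le2)\zeta(r_{12})/r_{12}$ and average over the choice of the particle labeled $3$, which gives $C\kappa U$ by \eqref{eq:few}.

For small $\kappa$, \eqref{eq:field} now yields $U\le C\kappa^2\cD+C\kappa^3$. We insert this in \eqref{eq:square}, where $e\le C\kappa^2$ and $\langle w_1\rangle\ge-C\kappa^2$ by \eqref{eq:loc1}--\eqref{eq:loc3}. The result is
\begin{equation}\label{eq:apriori}
\cD+\langle V(x_1)\rangle\le C\tau,\qquad U\le C\kappa\tau .
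\end{equation}

\medskip

\noindent\textbf{Close pairs.} Let $J=\langle\zeta(r_{12})r_{12}^{-3/2}\rangle$ and take $Y=\zeta(r_{12})r_{12}^{-3/2}x_{12}$. Then
\[
\langle\dv_1Y\rangle\ge J/2-C,\qquad\langle|Y|^2\rangle\le CJ,\qquad\langle|Y||G|\rangle\le CJ/N+CU .
\]
So \eqref{eq:field} and \eqref{eq:apriori} give $J\le C$. Define
\[
F=\prod_{i\ge2}\frac{f(\min(r_{1i},1/N))}{f(1/N)}\ge1,\qquad\Phi'=\Phi/F .
\]
Then $\|\Phi-\Phi'\|^2\le N\,\bP(r_{12}<1/N)\le CN^{-1/2}$, and
\[
(\nabla_1-iA)\Phi'=F^{-1}\big[(\nabla_1-iA-G)\Phi+\widetilde G\Phi\big],\qquad\widetilde G=\frac1{N-1}\sum_{i\ge2}\big(b_1-b\1_{B_{1/N}}\big)(x_{1i}).
\]
Each summand is bounded by $\Lambda\min(N,r_{1i}^{-1})\1(r_{1i}\le1)$. Expanding the square, we get
\[
\langle|\widetilde G|^2\rangle\le CU+CN^{-1/2}J\le C\kappa\tau .
\]
Consequently $\langle\Phi',h_1\Phi'\rangle\le\cD+\langle V(x_1)\rangle+C\kappa^{1/2}\tau$. Now \eqref{eq:dy1} follows from \eqref{eq:apriori}, and \eqref{eq:dy2} from \eqref{eq:square}.\qed

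\section{Absence of splitting: Proof of Lemma~\ref{lem:droplet}}\label{sec:droplet}

We remain in local units. The positive part of $w_1$ can be arbitrarily large, which is why we truncated it at height $M$. Monotonicity allows us to undo this truncation for one-body functions.

\begin{lemma}[\textbf{Removing the truncation}]\label{lem:trunc}\mbox{}\\
Let $u$ be normalized and supported in a cube of side $K$, with $h[u]<\infty$ and $I_W(u)\le1$. There is a normalized $u'$, supported in the same cube, such that
\begin{gather*}
I_{w_1}(u')\le I_W(u)+C/K,\qquad T(u')\le(1+C/K)\,T(u)+C/K,\\
\|u-u'\|\le CK^{-1}(1+h[u])^{1/2}.
\end{gather*}
If \eqref{eq:reg} holds, then also $h[u']\le(1+C/K)\,h[u]+C/K$.
\end{lemma}

\begin{proof}
If $w_1\le M$ everywhere, take $u'=u$. Otherwise there is $R\ge1$ such that $w_1\le M$ for $|x|<R$ and $w_1>M$ for $|x|>R$. As $W\ge-C$, the density $\rho=|u|^2$ satisfies
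\[
\iint_{|x-y|>R}\rho(x)\rho(y)\,dx\,dy\le C/M .
\]
Let $t=K^{-2}$ and $\Omega=\{x:\int_{|y-x|<t}\rho(y)dy>M^{-1/3}\}$. The last inequality forces $\operatorname{diam}\Omega\le R+2t$. Covering the cube by cells of diameter less than $t$, we also see that $\int_{\Omega^c}\rho\le C(K/t)^dM^{-1/3}$. By \eqref{eq:param}, the cutoff $\chi=(1-\dist(\cdot,\Omega)/t)_+$ thus satisfies
\[
\int\big(1-\chi^2+|\nabla\chi|^2\big)\rho\le CK^{-2}.
\]
Replacing $u$ by $\chi u/\|\chi u\|$ therefore respects all the claimed bounds, and the new support has diameter at most $(1+4t)R$.

Let $u'$ be the unitary dilation of this function by the factor $(1+4t)^{-1}$ about the center of the cube. Its support has diameter at most $R$, so $I_{w_1}(u')=I_W(u')$. The dilation does not increase $I_W$, since $W$ is attractive, and it multiplies $T$ by $(1+4t)^2$. It moves points by at most $C/K$, which gives the $L^2$ bound. Finally, \eqref{eq:reg} and $|A|^2\le CV$ remain true in local units because $\ell\le1$. For $|x-x'|\le C/K$ they imply
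\[
V(x)\le(1+C/K)V(x'),\qquad|A(x)-(1+4t)A(x')|\le CK^{-1}V(x')^{1/2},
\]
and the bound on $h[u']$ follows.
\end{proof}

Applying \eqref{eq:up3} to $u'$ gives, for every normalized $u$ of finite energy supported in a cube of side $K$,
\begin{equation}\label{eq:free}
(1+\kappa)\,T(u)+I_W(u)\ge\min(e,0)-C\ell-\kappa^3 .
\end{equation}
If $I_W(u)>1$ this is trivial. Assumption \eqref{eq:reg} is not needed here.

\begin{proof}[Proof of Lemma~\ref{lem:droplet}]
If $\eta\le1$ and $\ell>\kappa^3$, then \eqref{eq:dy1} and \eqref{eq:loc1} give $\langle|x_1|^s\rangle\le C\kappa^{-6-3s}$. Hence
\begin{equation}\label{eq:trap}
\bP\big(|x_1-x_2|>\sqrt K/2\big)\le C\kappa^3\qquad\text{if }\ell>\kappa^3 .
\end{equation}
This proves the second case of (i). From now on $\eta\le\kappa^3$, so that $\tau\le2\kappa^2$.

\medskip

\noindent\textbf{Localization in boxes.} Tile $\R^d$ by cubes $Q$ of side $K$. By averaging over translations of the tiling, we can arrange that $x_1$ is within distance $\sqrt K$ of a face with probability at most $CK^{-1/2}$. Let
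\[
\chi_Q=\min\big(1,\dist(\cdot,Q^c)\big),\qquad\gamma_\chi^{(k)}=\sum_Q\chi_Q^{\otimes k}\gamma_\Phi^{(k)}\chi_Q^{\otimes k}.
\]
If $x_1$ is at distance at least $\sqrt K$ from the faces and $r_{12}\le\sqrt K/2$, then $\sum_Q\chi_Q(x_1)^2\chi_Q(x_2)^2=1$. Thus
\begin{gather}
\Tr\gamma_\chi^{(2)}\ge\bP\big(r_{12}\le\sqrt K/2\big)-CK^{-1/2},\label{eq:box1}\\
\Big\langle\varphi(x_{12})\Big(1-\sum_Q\chi_Q(x_1)^2\chi_Q(x_2)^2\Big)\Big\rangle\le CK^{-1/2}.\label{eq:box2}
\end{gather}
Since $|\Phi'|\le|\Phi|$, we also have, with $\chi_Q$ acting on $x_1$,
\begin{equation}\label{eq:box3}
\sum_Q\langle\chi_Q\Phi',h_1\chi_Q\Phi'\rangle\le\langle\Phi',h_1\Phi'\rangle+CK^{-1/4}.
\end{equation}

Let $h_Q$ be the Dirichlet restriction of $h$ to $Q$, and let $P_Q=\1(h_Q\le L)$. By \eqref{eq:loc1} the rank of $P_Q$ is at most $CK^dL^{d/2}\le CL^d$. Apply Lemma~\ref{lem:definetti} to each $\Gamma_Q=P_Q\chi_Q$, and let $\nu$ be the sum of the resulting measures. Write $\theta=\|u\|^2$. The traces $\vartheta$ add up to at most one, so $\int\theta\,d\nu\le1$.

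From \eqref{eq:box3}, \eqref{eq:dy1} and $\|\Phi-\Phi'\|\le CN^{-1/4}$ we obtain, with all operators acting on $x_1$,
\[
\sum_Q\|(1-P_Q)\chi_Q\Phi\|^2\le\frac CL,\qquad\sum_Q\|h_Q^{1/2}\Gamma_Q\Phi\|^2\le\langle\Phi',h_1\Phi'\rangle+C\kappa^3 .
\]
We use the first bound together with $1-P_Q^{\otimes k}\le\sum_{i=1}^k(1-P_Q)_i$, and the second with $B=h_QP_Q$. Lemma~\ref{lem:definetti} and \eqref{eq:param} then give
\begin{gather}
\Tr\Big|\gamma_\chi^{(k)}-\int\proj{u^{\otimes k}}\,d\nu\Big|\le C_kL^{-1/2}\qquad(k\ge2),\label{eq:nu1}\\
\int h[u]\,d\nu\le\langle\Phi',h_1\Phi'\rangle+C\kappa^3\le C\kappa^2.\label{eq:nu2}
\end{gather}
Since $-C\varphi\le W\le\min(w_1,M)$, \eqref{eq:box2} and \eqref{eq:nu1} imply $\int I_W(u)\,d\nu\le\frac12\langle w_1\rangle+C\kappa^3$. By \eqref{eq:dy2},
\begin{equation}\label{eq:nu3}
\int\cF(u)\,d\nu\le e+C\kappa^{5/2}.
\end{equation}
Next we test \eqref{eq:nu1} with $\varphi(x_{12})$ and with $\varphi(x_{12})\varphi(x_{34})$. We have $\langle\varphi(x_{12})\rangle=\langle S_1\rangle$ and $\langle\varphi(x_{12})\varphi(x_{34})\rangle\le\langle S_1^2\rangle+C/N$. So \eqref{eq:loc3} and \eqref{eq:box2} give
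\begin{equation}\label{eq:nu4}
\int S(u)\,d\nu\ge\kappa^2-C\kappa^3,\qquad\int S(u)^2\,d\nu\le\kappa^4+C\kappa^5\qquad\text{if }j\ge1 .
\end{equation}
Also, summing the second inequality of \eqref{eq:hardy} over dyadic radii shows that
\begin{equation}\label{eq:ST}
S(u)\le C(\log K)\,T(u)
\end{equation}
whenever $\|u\|\le1$ and $u$ is supported in a cube of side $K$.

\medskip

\noindent\textbf{One box contains almost all the mass.} We claim that
\begin{equation}\label{eq:claim}
\int\theta^2d\nu\ge1-C\kappa^{1/3},\qquad\text{and}\quad\int\big(\kappa^{-2}S(u)-\theta\big)^2d\nu\le C\kappa^{1/3}\ \text{ if }j\ge1 .
\end{equation}
The argument is a quantitative form of the strict subadditivity used in concentration-compactness \cite{Lions}.

Suppose first that $\ell\le\kappa^3$. Apply \eqref{eq:free} to $u/\|u\|$ and multiply by $\theta^2$. With $e_-=\max(-e,0)$ this gives
\[
I_W(u)\ge-(1+\kappa)\,\theta\,T(u)-\theta^2\big(e_-+C\kappa^3\big).
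\]
Insert this in \eqref{eq:nu3}, and use \eqref{eq:nu2} and $e\le-e_-+C\ell^2$. We obtain
\begin{equation}\label{eq:binding}
\int(1-\theta)\,T(u)\,d\nu+e_-\Big(1-\int\theta^2d\nu\Big)\le C\kappa^{5/2}.
\end{equation}
Both terms are nonnegative. If $j=0$, then $e_-\ge\kappa^2/2$ by \eqref{eq:loc2}, and \eqref{eq:claim} follows. If $j\ge1$, then \eqref{eq:binding} and \eqref{eq:ST} give
\begin{equation}\label{eq:loss}
\int(1-\theta)\,S(u)\,d\nu\le C\kappa^{7/3}.
\end{equation}

Suppose next that $\ell>\kappa^3$. Then \eqref{eq:trap}, \eqref{eq:box1} and \eqref{eq:nu1} give $\int\theta^2d\nu\ge1-C\kappa^3$, which settles the case $j=0$. Since $S(u)\le\theta$ and $\int\theta\,d\nu\le1$, it also implies \eqref{eq:loss}.

For $j\ge1$ we thus have \eqref{eq:loss} for every $\ell$. Expanding the square and using \eqref{eq:nu4}, we find
\[
0\le\int\big(\kappa^{-2}S(u)-\theta\big)^2d\nu\le C\kappa^{1/3}-\Big(1-\int\theta^2d\nu\Big).
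\]
This proves both parts of \eqref{eq:claim}.

\medskip

\noindent\textbf{Conclusion.} As $\theta^2-\theta^k\le k(\theta-\theta^2)$, \eqref{eq:claim} and \eqref{eq:nu1} give
\[
\Tr\gamma_\chi^{(k)}\ge1-C_k\kappa^{1/3}\qquad(k\ge2).
\]
For $k=2$ this implies \eqref{eq:tight}.

Let $\mu_\Phi$ be the image of $\theta^2\nu$ under $u\mapsto u/\|u\|$. Its mass is controlled by \eqref{eq:claim}. Since $\theta^2\cF(u/\|u\|)\le\cF(u)$, \eqref{eq:dr1} follows from \eqref{eq:nu2} and \eqref{eq:nu3}. If $S(u/\|u\|)<\kappa^2/2$, then $(\kappa^{-2}S(u)-\theta)^2\ge\theta^2/4$, so \eqref{eq:dr3} follows from \eqref{eq:claim}.

Finally let $\Phi_\chi=\sum_Q\chi_Q(x_1)\cdots\chi_Q(x_{k+1})\Phi$. Then
\[
\|\Phi-\Phi_\chi\|^2\le1-\Tr\gamma_\chi^{(k+1)}\le C_k\kappa^{1/3}.
\]
The terms of $\Phi_\chi$ have disjoint supports in $x_{k+1}$, so its density matrix in the first $k$ variables is exactly $\Tr_{k+1}\gamma_\chi^{(k+1)}$. By \eqref{eq:nu1} and $\int(\theta^2-\theta^{k+1})d\nu\le C_k\kappa^{1/3}$, this operator is within $C_k\kappa^{1/3}$ of $\int\proj{u^{\otimes k}}d\mu_\Phi$ in trace norm. This proves \eqref{eq:dr2}.
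\end{proof}

\section{Condensation and energy: Proof of Theorems~\ref{thm:bec} and~\ref{thm:energy}}\label{sec:final}

Let $\Psi$ be as in Theorem~\ref{thm:bec}. Call $j$ \emph{good} if it satisfies the hypothesis of Lemma~\ref{lem:droplet}(i). Lemma~\ref{lem:scale}, used with $t=\kappa^3$ and $t=\kappa$, shows that the other indices have total weight $\sum p_j\le C\kappa^2$.

\medskip

\noindent\textbf{The pieces do not interfere.} We first show that
\begin{equation}\label{eq:decoh}
\Tr\Big|\gamma_\Psi^{(k)}-\sum_jp_j\gamma^{(k)}_{\Psi_j}\Big|\le C_k\kappa^{1/6}.
\end{equation}
Define $S_r'$ by deleting from \eqref{eq:ell} the terms which involve $x_1,\dots,x_k$. Define $\ell'$ and $\xi_j'$ from $S'_r$ as before. Then $0\le S_r-S_r'\le2k/N$ and $\ell\le\ell'\le\kappa r_*$.

Let $\mathcal G$ be the set of configurations in which at least half of the mutual distances lie between $2\ell(X)$ and $2\sqrt dK\ell(X)$. At most a fraction $4\kappa^2$ of them can be smaller than $2\ell(X)$. So \eqref{eq:tight} and Markov's inequality give $\int_{\mathcal G^c}|\Psi|^2\le C\kappa^{1/3}$. If $X\in\mathcal G$ and $\ell(X)<\kappa r_*$, then
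\[
S_{(1+t)\ell(X)}(X)\ge\kappa^2+\frac t{4dK^2}\qquad(0\le t\le1).
\]
Hence $\ell'\le(1+CkK^2/N)\,\ell$ on $\mathcal G$, and $\sum_j(\xi_j-\xi'_j)^2\le C_k\kappa$ there. The vectors $(\xi_j\Psi)_j$ and $(\xi_j'\Psi)_j$ in $\bigoplus_jL^2(\R^{dN})$ are therefore within $C_k\kappa^{1/6}$ of each other. Their density matrices in $x_1,\dots,x_k$ are $\sum_jp_j\gamma_{\Psi_j}^{(k)}$ and $\gamma_\Psi^{(k)}$, the latter because $\xi'_j$ does not depend on these variables. This proves \eqref{eq:decoh}.

\medskip

\noindent\textbf{Compactness in the frame of two particles.} For $y\in\R^d$ and $r>0$ let
\[
O_{y,r}=-r^2\Delta+r^{-2}|x-y|^2,\qquad\Pi_{y,r}=\1(O_{y,r}\le K^3).
\]
These projections all have the same rank $D\le CK^{3d}$. Let $\Pi$ act on $x_1$ as $\Pi_{x_2,|x_2-x_3|}$. This is a three-body projection which commutes with dilations. We claim that
\begin{equation}\label{eq:compact}
\langle\Psi,(1-\Pi)\Psi\rangle\le C\kappa^{1/6}.
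\end{equation}
By \eqref{eq:decoh} it suffices to consider a good piece, in local units. Put $K'=\sqrt dK$ and
\[
\Xi=\1(1\le r_{23}\le K')\,\zeta(r_{12}/K')\,\Phi'.
\]
Then $\|\Phi-\Xi\|^2\le C\kappa^{1/3}$ by \eqref{eq:loc3}, \eqref{eq:tight} and Lemma~\ref{lem:dyson}. By \eqref{eq:dy1} and \eqref{eq:loc1}, the expectation of $O_{x_2,r_{23}}$ in $\Xi$ is at most $CK^2$. Hence $\|(1-\Pi)\Xi\|^2\le C/K$, and \eqref{eq:compact} follows.

\begin{proof}[Proof of Theorem~\ref{thm:bec}]
We may assume that $m$ is large. Take $\kappa=m^{-1/p}$, so that \eqref{eq:param} holds. We first measure the positions $x_1,x_2$ and put $P=\Pi_{x_1,|x_1-x_2|}$. The conditional wave function of the other particles is symmetric. On the particles $3,\dots,m$ we use the coherent state measurement of \cite{CKMR,Chiribella}, restricted to those particles which lie in $\Ran P$. Its operators are
\[
c_n\,\proj{u^{\otimes n}}_{\mathcal I}\otimes(1-P)^{\otimes\mathcal I^c}\,du,\qquad\mathcal I\subset\{3,\dots,m\},\quad n=|\mathcal I|,\quad c_n=\binom{n+D-1}n .
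\]
Here $du$ is the uniform probability measure on the unit sphere of $\Ran P$, and the designated orbital is $u$.

By Schur's lemma, $c_n\int\proj{u^{\otimes n}}du$ is the projection onto $\bigotimes_{\rm sym}^n\Ran P$. In particular these operators sum to at most one. We use the same identity for $n+1$, together with $c_n/c_{n+1}=(n+1)/(n+D)$. Writing $\mathcal N=\sum_{i=3}^{m+1}P_i$ and using symmetry, we find that particle $m+1$ occupies the designated orbital with probability
\[
\Big\langle\Psi,\frac{\mathcal N}{m-1}\,\frac{\mathcal N}{\mathcal N+D-1}\Psi\Big\rangle\ge\frac{\langle\Psi,\mathcal N\Psi\rangle-D}{m-1}\ge1-C\kappa^{1/6}-\frac D{m-1}.
\]
The last step is \eqref{eq:compact}. By \eqref{eq:param}, $D/(m-1)\le C\kappa$. Grouping the outcomes $u$ into countably many sets of arbitrarily small diameter gives measurements of the form allowed in \eqref{eq:nm}. This proves \eqref{eq:bec} with $\alpha=1/(6p)$.
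\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
The upper bound in \eqref{eq:energy} follows from \eqref{eq:up1}. The lower bound holds as soon as the set \eqref{eq:approx} is nonempty. It therefore suffices to construct $\mu$.

Take $\kappa=N^{-1/p}$ and let $\Psi$ be a ground state. By Lemma~\ref{lem:scale} with $E=0$, the indices with $\eta_j>\kappa^3$ have total weight at most $C\kappa$. Fix one of the other indices and pass to local units.

Let $u$ be normalized and supported in a cube of side $K$. If $h[u]\le\kappa^{1/2}$ and $I_W(u)\le1$, take $u'$ from Lemma~\ref{lem:trunc}. By \eqref{eq:soft} and \eqref{eq:div}, $I_{\wren}(u')\le I_{w_1}(u')+Ch[u']^{5/4}$. Hence
\begin{equation}\label{eq:uprime}
\cE(u')\le\cF(u)+C\kappa^{1/8}h[u']+\frac CK,\qquad h[u']\le h[u]+\frac CK,\qquad\|u-u'\|\le\frac CK .
\end{equation}
Together with \eqref{eq:up1}, this gives
\begin{equation}\label{eq:pointwise}
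\cF(u)-e\ge-C\kappa^{1/8}h[u]-C\kappa^3 .
\end{equation}
If $I_W(u)>1$, then \eqref{eq:pointwise} is trivial. If $h[u]>\kappa^{1/2}$, it follows from \eqref{eq:free} and \eqref{eq:loc2}, since $\ell\le\kappa\le\kappa^{1/2}h[u]$. So \eqref{eq:pointwise} holds $\mu_\Phi$-almost everywhere.

On the other hand, \eqref{eq:dr1}, $e\le C\kappa^2$ and the bound on the mass of $\mu_\Phi$ give $\int(\cF-e)\,d\mu_\Phi\le C\kappa^{7/3}$. Combining this with \eqref{eq:pointwise} and \eqref{eq:dr1}, we obtain
\[
\int(\cF-e)_+\,d\mu_\Phi\le C\kappa^{2+1/8}.
\]
Outside a set of $\mu_\Phi$-measure at most $C\kappa^{1/16}$ we therefore have
\[
\cF(u)\le e+\kappa^{2+1/16},\qquad h[u]\le\kappa^{1/2},\qquad\text{and}\quad S(u)\ge\kappa^2/2\ \text{ if }j\ge1 .
\]
For these $u$ we have $I_W(u)\le1$, so \eqref{eq:uprime} applies. Moreover
\begin{equation}\label{eq:hlow}
h[u']\ge\frac{\kappa^2}{C\log K}.
\end{equation}
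For $j\ge1$ this follows from $S(u')\ge\kappa^2/2-C/K$ and \eqref{eq:ST}. For $j=0$ we use \eqref{eq:neg}, \eqref{eq:uprime}, \eqref{eq:loc2} and $\ell^2\le h[u']$, which give
\[
-Ch[u']\le\cE(u')\le-\kappa^2/2+Ch[u'] .
\]
From \eqref{eq:uprime} and \eqref{eq:hlow} we conclude that
\[
\cE(u')\le e+C\kappa^{1/20}h[u'] .
\]
This inequality keeps its form in the original units. Thus the rescaled $u'$ belongs to \eqref{eq:approx} if $\alpha=1/(21p)$ and $N$ is large.

Now discard the exceptional set from each $\mu_\Phi$, push forward by $u\mapsto u'$, and return to the original units. To ensure measurability, we use a single $u'$ on each set of a countable Borel partition into sets of diameter at most $1/K$. Sum over $j$ with the weights $p_j$, and normalize to obtain $\mu$. The missing mass is at most $C\kappa^{1/16}$, so \eqref{eq:states} follows from \eqref{eq:dr2}, \eqref{eq:decoh} and \eqref{eq:uprime}.
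\end{proof}

\appendix

\section{Localized de Finetti: Proof of Lemma~\ref{lem:definetti}}\label{app:definetti}

We use the following theorem of \cite{CKMR}. For every $G\ge0$ on $\bigotimes^n_{\rm sym}\mathbb C^D$ there is a positive measure $\mu_G$ of mass $\Tr G$ on the unit sphere of $\mathbb C^D$ such that
\begin{equation}\label{eq:ckmr}
\Tr\Big|\Tr_{k+1\to n}G-\int\proj{u^{\otimes k}}\,d\mu_G\Big|\le\frac{4kD}n\Tr G\qquad(1\le k\le n).
\end{equation}
Let $\Gamma'=(1-\Gamma^*\Gamma)^{1/2}$ and
\[
\Phi_n=\big(\Gamma^{\otimes n}\otimes(\Gamma')^{\otimes(N-n)}\big)\Phi,\qquad G_n=\binom Nn\Tr_{n+1\to N}\proj{\Phi_n}.
\]
The operator $G_n$ acts on $\bigotimes_{\rm sym}^n\Ran\Gamma$. Inserting $1=\Gamma^*\Gamma+(\Gamma')^2$ in the last $N-k$ variables gives
\[
\gamma_\Gamma^{(k)}=\sum_{n\ge k}\binom nk\binom Nk^{-1}\Tr_{k+1\to n}G_n,\qquad\sum_n\frac nN\Tr G_n=\vartheta .
\]
Let $\nu$ be the sum, over $n>\sqrt N$, of the images of $\mu_{G_n}$ under $u\mapsto\sqrt{n/N}\,u$. Clearly $\int\|u\|^2d\nu\le\vartheta$. We may assume $k\le\sqrt N$. Since
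\[
0\le\Big(\frac nN\Big)^k-\binom nk\binom Nk^{-1}\le\frac{k^2}n\Big(\frac nN\Big)^k,
\]
\eqref{eq:ckmr} shows that the terms with $n>\sqrt N$ produce an error of trace norm at most $C_kDN^{-1/2}\vartheta$. For $k=1$ the coefficients agree exactly and one can take $C_1=4$. The omitted terms are nonnegative operators, which proves the first inequality of the lemma. For $k\ge2$ their total trace is at most $N^{-1/2}\vartheta$, which proves the second.\qed

\section{A nonpositive potential without condensation}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
For $0<\sigma<1$, let $N$ be the largest number of points in $\R^d$ whose mutual distances all lie in $(\sigma,1)$. It tends to infinity as $\sigma\to0$. Let $\mathcal A\subset\R^{dN}$ be the nonempty open set of such configurations, and take $w=-\lambda\1(\sigma<|x|<1)$. We have
\[
H_N+\frac{\lambda N}2\ge\frac\lambda{N-1}\1_{\mathcal A^c}.
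\]
A trial state supported in $\mathcal A$ bounds the lowest eigenvalue of the left side independently of $\lambda$. Ground states therefore concentrate on $\mathcal A$ as $\lambda\to\infty$. As $\gn_m$ is Lipschitz in $\Psi$, it suffices to prove the bound for a symmetric $\Psi$ vanishing outside $\mathcal A$. We may assume $m\le N-2$.

Tile $\R^d$ by cubes of diameter $\sigma$. Each holds at most one particle. Fix $x_{m+2},\dots,x_N$, with mutual distances in $(\sigma,1)$, and let $Z$ be the set of points whose distances to all of them lie in $(\sigma,1)$. The set $Z$ is covered by $C$ sets of diameter less than one. In each of these, the maximality of $N$ allows at most $m+1$ points of $Z$ at mutual distances larger than $\sigma$. Hence $Z$ meets at most $C(m+1)$ cubes.

Consider a measurement as in \eqref{eq:nm} and put $\Psi_a=(\mathsf M_a^{1/2}\otimes1)\Psi$. This vector is symmetric in the last $N-m$ variables, and it vanishes unless their mutual distances lie in $(\sigma,1)$. For $\eps>0$, let $\Omega_a$ be the union of the cubes on which $|u_a|^2$ has mass larger than $\eps$. There are at most $1/\eps$ of them, so
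\[
\|\1_{\Omega_a}(x_{m+1})\Psi_a\|^2\le\frac{\|\Psi_a\|^2}{\eps(N-m)},\qquad\int_{Z\setminus\Omega_a}|u_a|^2\le C(m+1)\eps .
\]
By the Cauchy--Schwarz inequality,
\[
\big\langle\Psi_a,\proj{u_a}_{m+1}\Psi_a\big\rangle\le C\Big(\frac1{\eps(N-m)}+(m+1)\eps\Big)\|\Psi_a\|^2 .
\]
Summing over $a$ and optimizing over $\eps$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CD} Y. Castin and J. Dalibard, \emph{Relative phase of two Bose--Einstein condensates}, Phys. Rev. A 55 (1997), 4330.

\bibitem{Chiribella} G. Chiribella, \emph{On quantum estimation, quantum cloning and finite quantum de Finetti theorems}, Lecture Notes in Comput. Sci. 6519, Springer, 2011, 9--25.

\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison and R. Renner, \emph{One-and-a-half quantum de Finetti theorems}, Comm. Math. Phys. 273 (2007), 473--498.

\bibitem{Dyson} F. J. Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. 106 (1957), 20--26.

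\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Large particle number asymptotics for point-interacting bosons in the plane}, arXiv:2611.06669 (2026).

\bibitem{HS} H.-W. Hammer and D. T. Son, \emph{Universal properties of two-dimensional boson droplets}, Phys. Rev. Lett. 93 (2004), 250408.

\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, \emph{Many-particle Hardy inequalities}, J. Lond. Math. Soc. 77 (2008), 99--114.

\bibitem{JV} L. Junge and F. L. A. Visconti, \emph{Derivation of Hartree theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii regime}, J. Math. Pures Appl. 205 (2026), 103800.

\bibitem{KSU} R. Kanamoto, H. Saito and M. Ueda, \emph{Critical fluctuations in a soliton formation of attractive Bose--Einstein condensates}, Phys. Rev. A 73 (2006), 033611.

\bibitem{Lewin} M. Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.

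\bibitem{LNR14} M. Lewin, P. T. Nam and N. Rougerie, \emph{Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. 254 (2014), 570--621.

\bibitem{LNR16} M. Lewin, P. T. Nam and N. Rougerie, \emph{The mean-field approximation and the non-linear Schr\"odinger functional for trapped Bose gases}, Trans. Amer. Math. Soc. 368 (2016), 6131--6157.

\bibitem{LNR17} M. Lewin, P. T. Nam and N. Rougerie, \emph{A note on 2D focusing many-boson systems}, Proc. Amer. Math. Soc. 145 (2017), 2441--2454.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LS} E. H. Lieb and R. Seiringer, \emph{Derivation of the Gross--Pitaevskii equation for rotating Bose gases}, Comm. Math. Phys. 264 (2006), 505--537.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

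\bibitem{NR} P. T. Nam and N. Rougerie, \emph{Improved stability for 2D attractive Bose gases}, J. Math. Phys. 61 (2020), 021901.

\bibitem{PP} C. J. Pethick and L. P. Pitaevskii, \emph{Criterion for Bose--Einstein condensation for particles in traps}, Phys. Rev. A 62 (2000), 033609.

\bibitem{WGS} N. K. Wilkin, J. M. F. Gunn and R. A. Smith, \emph{Do attractive bosons condense?}, Phys. Rev. Lett. 80 (1998), 2265.

\end{thebibliography}

\end{document}
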